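\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[unicode=true]{hyperref}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}

\begin{document}
\title{The maximum dimension of posets of treewidth two is eight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Seweryn showed that a poset whose cover graph has treewidth at most \(2\) has dimension at most \(12\).
The largest dimension known for such a poset was \(4\).
We prove that the maximum is exactly \(8\).
\end{abstract}
\maketitle

\section{Introduction}

The \emph{dimension} of a finite poset \(P\) is the smallest number of linear orders whose intersection is the order of \(P\).
The \emph{cover graph} of \(P\) has the elements of \(P\) as vertices, and it has an edge \(xy\) whenever \(x<y\) and no element lies strictly between \(x\) and \(y\).

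Strong restrictions on the cover graph keep the dimension small.
Trotter and Moore~\cite{trotter-moore} obtained the tight bound \(3\) for forests, and Felsner, Trotter and Wiechert~\cite{felsner-trotter-wiechert} obtained the tight bound \(4\) for outerplanar graphs.
For pathwidth \(2\), Bir\'o, Keller and Young~\cite{biro-keller-young} proved the bound \(17\), which Wiechert~\cite{wiechert} lowered to \(6\).
In contrast, the posets of Kelly~\cite{kelly} have unbounded dimension although their cover graphs are planar and have pathwidth at most \(3\).

The borderline case is treewidth \(2\), that is, cover graphs with no \(K_4\) minor.
Joret, Micek, Trotter, Wang and Wiechert~\cite{joret-et-al} bounded the dimension in this case by \(1276\), and Seweryn~\cite{seweryn} reduced the bound to \(12\).
To our knowledge this has remained the best upper bound, and the best lower bound has remained the value \(4\) coming from outerplanar cover graphs.
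Seweryn~\cite{seweryn} predicted that \(4\) can be exceeded.
We confirm this and determine the optimal constant.

\begin{theorem}\label{thm:main}
  Every finite poset whose cover graph has treewidth at most \(2\) has dimension at most \(8\), and some such poset has dimension exactly \(8\).
\end{theorem}

Here is an outline of the argument.
For the upper bound we borrow two ideas from~\cite{seweryn}.
We work with a series-parallel supergraph of the cover graph, and we classify a pair \((x,y)\) by whether the upset of \(x\) and the downset of \(y\) reach the small separator between \(x\) and \(y\).
Instead of partitioning the incomparable pairs into reversible sets, we build the linear extensions directly, by induction along the series-parallel construction.
Four of them are built for the poset and four for its dual.
The induction hypothesis constrains mainly the vertices that stay connected to a terminal when a downset is deleted.
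The components cut off by the downset are listed in one order in one extension and in the opposite order in three others, much as in the usual realizer of a disconnected poset.

For the lower bound we glue many copies of a poset along two vertices.
By the pigeonhole principle, some copy must keep certain pairs of its elements close together in two linear extensions.
We nest this operation along two chains.
With only seven linear extensions, one element is then forced into eight different intervals of a single chain, which is impossible.
The use of many copies to make a realizer behave uniformly is in the spirit of the Ramsey argument of Trotter, Walczak and Wang~\cite{trotter-walczak-wang}.
Our example is very large, and we make no attempt to minimize it.

\section{Poset preliminaries}

Posets and graphs are finite throughout.
The symbols \(\le\) and \(<\), and the words \emph{below} and \emph{above}, refer to the poset \(P\) under discussion.
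Every element counts as below and above itself.
We write \(D(v)=\{x : x\le v\}\), and we denote the dual of \(P\) by \(P^d\).
If \(x\le y\), then the cover graph contains an increasing path from \(x\) to \(y\), which we call a \emph{covering chain}.

For a linear order \(L\) we write \(x<_L y\), and say that \(x\) \emph{precedes} \(y\) and that \(y\) \emph{follows} \(x\).
A \emph{linear extension of a set} \(X\subseteq P\) is a linear order on \(X\) containing the order induced by \(P\).
It \emph{reverses} the ordered pair \((x,y)\) if \(y\) precedes \(x\).
A non-empty family of linear extensions of \(P\) is a \emph{realizer} if every pair \((x,y)\) with \(x\not\le y\) is reversed by one of them.
The dimension of \(P\) is the least size of a realizer.
Reading a linear extension of \(P^d\) backwards gives a linear extension of \(P\), and so we have the following.

\begin{observation}\label{obs:dual}
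  Suppose that we are given four linear extensions of \(P\) and four linear extensions of \(P^d\).
  If for all \(x\not\le y\), one of the former reverses \((x,y)\) or one of the latter reverses \((y,x)\), then \(P\) has dimension at most \(8\).
\end{observation}

\section{Treewidth \(2\) and series-parallel graphs}\label{sec:sp}

A \emph{two-terminal graph} is a simple graph with two distinguished vertices, its \emph{terminals}.
Let \(H_1\) and \(H_2\) be edge-disjoint two-terminal graphs.
If they have the same terminals and share no other vertex, then their union, with these terminals, is their \emph{parallel composition}.
If their terminals are \(s,m\) and \(m,t\) and they share only \(m\), then their union, with terminals \(s,t\), is their \emph{series composition}.
In both cases \(H_1\) and \(H_2\) are the \emph{parts} of the composition, and the set \(B\) of all terminals of the parts is its \emph{bag}.
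A graph is \emph{series-parallel} if it can be built from single edges by these two operations.
We use the following standard result, see~\cite{brandstaedt-le-spinrad}.

\begin{theorem}\label{thm:sp}
  The graphs of treewidth at most \(2\) are exactly the subgraphs of series-parallel graphs.
\end{theorem}

In this section and the next, fix a series-parallel graph \(G\), a construction of \(G\), and a poset \(P\) on \(V(G)\) whose cover graph is a subgraph of \(G\).
The two-terminal graphs occurring in the construction are called \emph{networks}.
Every network \(H\) is connected, and it contains all edges of \(G\) incident with its non-terminal vertices.
This gives the next observation, which we often use without mention.

\begin{observation}\label{obs:sep}
  Let \(H\) be a network and let \(x\in V(H)\).
  A covering chain with an end in \(x\), read from \(x\), uses only edges of \(H\) until it ends or first meets a terminal of \(H\).
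  In particular, if \(y\notin V(H)\) and \(x\le y\), then \(x\le v\le y\) for a terminal \(v\) of \(H\), and dually.
\end{observation}

Let \(H\) be a composition of networks \(H_1\) and \(H_2\), with bag \(B\).
Let \(L_1\), \(L_2\) and \(\pi\) be linear extensions of \(V(H_1)\), \(V(H_2)\) and \(B\), such that each \(L_i\) agrees with \(\pi\) on the terminals of \(H_i\).
A \emph{merge} of \(L_1\) and \(L_2\) along \(\pi\) is a linear order on \(V(H)\) containing all three orders.
Every merge is a linear extension of \(V(H)\).
Indeed, if \(x\le y\) and no part contains both, then Observation~\ref{obs:sep} gives \(x\le v\le v'\le y\), where \(v\) is a terminal of the part containing \(x\) and \(v'\) is a terminal of the part containing \(y\).

The vertices of \(B\), ordered by \(\pi\), delimit \(|B|+1\) \emph{gaps}.
We place \(H_i\) \emph{late} by putting each \(x\in V(H_i)\setminus B\) into the gap just before the first terminal of \(H_i\) that follows \(x\) in \(L_i\), or into the last gap if there is no such terminal.
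Placing \(H_i\) \emph{early} is defined dually.
A merge is obtained by placing each part early or late, and choosing a part whose vertices go first within every gap.
In a \emph{late merge} both parts are placed late.
In the \emph{\(H_i\)-first merge}, \(H_i\) is placed early, the other part is placed late, and \(H_i\) goes first within gaps.

\begin{observation}\label{obs:merge}
  Let \(L\) be a merge as above.
  \begin{enumerate}
    \item If \(H_i\) is placed late, \(x\in V(H_i)\), \(b\in B\) and \(x\le_L b\), then \(x\le_{L_i}v\le_\pi b\) for a terminal \(v\) of \(H_i\).
    The dual statement holds if \(H_i\) is placed early.
    \item If \(L\) is the \(H_1\)-first merge, \(x\in V(H_2)\), \(y\in V(H_1)\) and \(x<_L y\), then \(x\le_{L_2}v\le_\pi v'\le_{L_1}y\) for a terminal \(v\) of \(H_2\) and a terminal \(v'\) of \(H_1\).
  \end{enumerate}
\end{observation}
\begin{proof}
  Item (1) is immediate from the definition.
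  In item (2), \(x\) and \(y\) are not in the same gap, so \(x\le_L b\le_L y\) for some \(b\in B\), and item (1) applies to both inequalities.
\end{proof}

\section{The upper bound}

\subsection{Frames}

Let \(H\) be a network and let \(v\in V(H)\).
The components of \(H-D(v)\) are the \emph{\(v\)-components} of \(H\).
Such a component is \emph{outer} if it contains a terminal of \(H\), and \emph{inner} otherwise.
An inner \(v\)-component is \emph{active} if it contains a vertex above \(v\).
The vertices of the outer \(v\)-components are \emph{\(v\)-exposed} in \(H\).
If the terminals are \(v\) and \(w\), then the \(v\)-exposed vertices are those joined to \(w\) by a path in \(H-D(v)\), and there are none when \(w<v\).

Let \(L\) be a linear extension of \(V(H)\), and name the terminals so that \(u<_L w\).
Consider the following conditions.
\begin{enumerate}
  \item[(C1)] Every \(u\)-exposed vertex follows \(u\).
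  \item[(C2)] Every vertex that is above \(u\) but not above \(w\) precedes \(w\).
  \item[(C3)] Every vertex that is both \(u\)-exposed and \(w\)-exposed follows \(w\).
\end{enumerate}
We call \(L\) \emph{balanced} if it satisfies (C1) and (C2), and \emph{raised} if it satisfies (C1) and (C3).
Note that (C3) is vacuous when the terminals are comparable.
We call \(L\) \emph{high} if every vertex preceding a terminal \(v\) is below some terminal \(v'\) with \(v'\le_L v\).

A \emph{frame} of a network \(H\) with terminals \(s,t\) consists of four linear extensions \(A_{st}\), \(A_{ts}\), \(R\), \(T\) of \(V(H)\) with the following properties.
\begin{enumerate}
  \item[(F1)] \(R\) is raised and \(T\) is high.
  \item[(F2)] If \(\{u,w\}=\{s,t\}\) and \(w\not\le u\), then \(u\) precedes \(w\) in \(A_{uw}\), and \(A_{uw}\) is balanced.
  \item[(F3)] For each terminal \(v\), every vertex of an active \(v\)-component follows \(v\) in at least one of \(A_{st}\), \(A_{ts}\), \(R\).
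\end{enumerate}
Thus (F2) requires nothing of \(A_{uw}\) when \(w<u\).
We call \(A_{st}\), \(A_{ts}\) and \(R\) the \emph{main orders} of the frame.
A frame \emph{reverses} a pair if one of its four orders does.
A \emph{boundary condition} prescribes the order of \(s\) and \(t\) in \(R\) and, separately, in \(T\), in each case consistently with \(P\).

\subsection{Sorting a frame}

Fix a frame of \(H\) and a vertex \(v\in V(H)\).
Let \(X_0\) be the set of \(v\)-exposed vertices, let \(X_1,\dots,X_k\) be the vertex sets of the active \(v\)-components, and let \(X_{k+1}\) consist of all other vertices of \(H-D(v)\).
Some of these sets may be empty.
In any linear extension of \(V(H)\), each vertex following \(v\) lies in some \(X_i\).
To \emph{sort the frame at \(v\)}, we rearrange the vertices following \(v\) in each of the four orders.
We group them according to the sets \(X_i\), keeping their order within each group.
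The groups are listed by increasing index in \(T\), and by decreasing index in the main orders.

We call \(v\) \emph{sortable} if the following hold.
\begin{enumerate}
  \item[(S1)] Every vertex of \(X_0\cup\dots\cup X_k\) follows \(v\) in some main order, and every vertex of \(X_1\cup\dots\cup X_{k+1}\) follows \(v\) in \(T\).
  \item[(S2)] If \(v\) precedes the first terminal in an order required to satisfy (C1), then \(v\) is below that terminal.
  If \(v\) precedes the second terminal in \(R\), then \(v\) is below some terminal.
  \item[(S3)] If \(u\) is a terminal and \(v\) lies in an inner \(u\)-component, then all vertices of that component follow \(u\) in \(R\).
\end{enumerate}

\begin{lemma}\label{lem:terminal}
  In every frame, both terminals are sortable.
\end{lemma}
\begin{proof}
  For a terminal \(v\), conditions (S2) and (S3) are trivial, and the first half of (S1) follows from (F2) and (F3).
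  Let \(x\) lie in an inner \(v\)-component.
  A covering chain going up from \(x\) avoids \(D(v)\), so by Observation~\ref{obs:sep} it cannot reach a terminal.
  Hence \(x\) is below no terminal, and it follows both terminals in the high order \(T\).
\end{proof}

\begin{lemma}\label{lem:sort}
  Sorting a frame at a sortable vertex \(v\) gives a frame with the same boundary condition.
  The new frame reverses every pair reversed by the old one.
  It also reverses every pair \((x,y)\) such that \(y>v\) and \(x\) lies in an inner \(v\)-component not containing \(y\).
\end{lemma}
\begin{proof}
  A covering chain between two vertices of \(H-D(v)\) avoids \(D(v)\).
  By Observation~\ref{obs:sep}, its ends lie in the same \(v\)-component or both lie in \(X_0\).
  So vertices in different sets \(X_i\) are incomparable, and the new orders are linear extensions.

  Let \(x\in X_i\) and \(y\in X_j\) with \(i\ne j\).
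  If \(i>j\), then \(x\) follows \(v\) in \(T\) by (S1), so the new \(T\) reverses \((x,y)\).
  If \(i<j\), then \(x\) follows \(v\) in some main order by (S1), and after sorting this order reverses \((x,y)\).
  Sorting changes the relative position only of such pairs, so no reversal is lost.
  The last assertion follows as well, because a vertex \(y>v\) does not lie in \(X_{k+1}\).

  It remains to verify (F1)--(F3).
  The terminals lie in \(D(v)\cup X_0\), so their order does not change.
  A vertex \(x\) can change its position relative to a terminal \(u\) only if \(v\) precedes \(u\) and \(x\) lies in an inner \(v\)-component.
  In that event \(x\) moves from before \(u\) to after \(u\) in \(T\), or from after \(u\) to before \(u\) in a main order.
  Thus \(T\) stays high, and (C2) is preserved.
  If \(v\le u\), then \(D(v)\subseteq D(u)\), so no vertex of an inner \(v\)-component is \(u\)-exposed.
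  Together with (S2), this shows that (C1) and (C3) are preserved wherever they are required.

  For (F3), let \(u\) be a terminal and let \(x\) lie in an active \(u\)-component \(C\).
  By the previous paragraph we may assume that \(x\) lies in an inner \(v\)-component and that \(u\not\le v\).
  Choose \(y\in V(C)\) with \(y>u\).
  A covering chain from \(u\) to \(y\) avoids \(D(v)\), so \(y\) is \(v\)-exposed.
  Since \(x\) is not, a path from \(x\) to \(y\) in \(C\) contains a vertex \(z\le v\).
  A covering chain from \(z\) to \(v\) avoids \(D(u)\), and \(C\) is inner, so this chain stays in \(C\).
  Hence \(v\in V(C)\).
  By (S3), both \(v\) and \(x\) follow \(u\) in \(R\), and this remains so after sorting.
\end{proof}

\subsection{Composing frames}

Let \(H\) be a composition of \(H_1\) and \(H_2\), with bag \(B\).
For \(\{i,j\}=\{1,2\}\), a \emph{pair from \(H_i\) to \(H_j\)} is a pair \((x,y)\) with
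\[
  x\in V(H_i)\setminus V(H_j),\qquad y\in V(H_j)\setminus V(H_i),\qquad x\not\le y.
\]
It is \emph{loose} if \(x\) is below no terminal of \(H_i\), and \emph{anchored} if \(y\) is above some terminal of \(H_j\).
It is \emph{postponed} if for some \(v\in B\) we have \(y>v\) and \(x\) lies in an inner \(v\)-component of \(H\) not containing \(y\).

The ordered pair \((H_1,H_2)\) is \emph{bad} if the composition is in series, \(H_1\) has terminals \(s,m\), \(H_2\) has terminals \(m,t\), and
\[
  s<t,\qquad m<t,\qquad s\not\le m.
\]
Otherwise it is \emph{good}.

\begin{lemma}\label{lem:compose}
  Suppose that \((H_1,H_2)\) is good, and fix a boundary condition for \(H\).
  There are boundary conditions for \(H_1\) and \(H_2\) with the following property.
  Given frames of \(H_1\) and \(H_2\) satisfying them, there is a frame of \(H\) that satisfies the fixed condition and reverses
  \begin{enumerate}
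    \item[(a)] every pair reversed by one of the two given frames,
    \item[(b)] every loose pair from \(H_2\) to \(H_1\), and
    \item[(c)] every anchored pair from \(H_1\) to \(H_2\).
  \end{enumerate}
\end{lemma}

The proof occupies the rest of this subsection and the next two.
We merge the high orders of the parts with each other.
We also match the three main orders of one part bijectively with those of the other, and merge the matched orders.
This ensures (a).
The boundary conditions for the parts are those that make these merges possible.
We will check that the result is a frame which reverses the pairs in (b) and the non-postponed pairs in (c), and that in a series composition the common terminal \(m\) of the parts is sortable.
Then we sort at \(m\), if there is such a vertex, and afterwards at each terminal of \(H\).
By Lemmas~\ref{lem:terminal} and~\ref{lem:sort}, this takes care of the postponed pairs and completes the proof.

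A prescribed order of the terminals of \(H\) has a \emph{standard extension} \(\pi\) to \(B\).
For a parallel composition there is nothing to add.
For a series composition we insert \(m\) just before the first terminal that is above \(m\), or at the end if neither terminal is above \(m\).
This is a linear extension of \(B\).

Let \(T\) be the late merge of the high orders of the parts along the standard extension \(\pi\) of the order prescribed for \(T\), with \(H_1\) first within gaps.
Suppose that \(x\in V(H_i)\) precedes a terminal \(v\) of \(H\).
By Observation~\ref{obs:merge} and the highness of the order on \(H_i\), the vertex \(x\) is below a terminal \(v'\) of \(H_i\) with \(v'\le_\pi v\).
If \(v'=m\), then by the choice of \(\pi\) it is in turn below a terminal \(v''\) of \(H\) with \(v''\le_\pi v\).
So \(T\) is high.
If \((x,y)\) is a loose pair from \(H_2\) to \(H_1\), then \(x\) follows both terminals of \(H_2\).
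It therefore lies in the last gap and follows all of \(H_1\).
This proves (b), and it remains to construct the main orders.

\subsection{Parallel composition}

Let each of \(A_{st}\), \(A_{ts}\), \(R\) be the \(H_2\)-first merge of the two orders with the same name.
Every vertex keeps its position relative to the terminals.
For a terminal \(v\), a vertex is \(v\)-exposed in \(H\) if and only if it is \(v\)-exposed in a part, and the inner \(v\)-components of \(H\) are those of the parts.
Hence we obtain a frame.

Let \((x,y)\) be an anchored pair from \(H_1\) to \(H_2\) that is not postponed.
Then \(x\) is \(v\)-exposed for every terminal \(v\) below \(y\).
If \(y\) is above both terminals, then \(x\) lies in the last gap of \(R\) by (C3), so \(R\) reverses \((x,y)\).
Otherwise \(y\) is above one terminal \(u\) and not above the other terminal \(w\).
Then \(w\not\le u\), so \(A_{uw}\) is balanced.
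In this order \(x\) follows \(u\) and \(y\) precedes \(w\).
Thus the gap of \(y\) is not later than the gap of \(x\), and \(A_{uw}\) reverses \((x,y)\).

\subsection{Series composition}

Denote the parts by \(H_s\), with terminals \(s,m\), and \(H_t\), with terminals \(m,t\).
Their main orders are
\[
  A^s_{sm},\ A^s_{ms},\ R^s
  \qquad\text{and}\qquad
  A^t_{mt},\ A^t_{tm},\ R^t.
\]
Exposure refers to \(H\) unless a part is named.
The \(m\)-components of \(H\) are those of the two parts, and each is outer or active in \(H\) exactly when it is so in its part.
The next three claims also hold with \(s\) and \(t\) exchanged.

\begin{claim}\label{clm:exposed}
  Suppose that \(t\not\le s\).
  If \(m\not\le s\), then the \(s\)-exposed vertices are the vertices of \(H_t\) together with the vertices that are \(s\)-exposed in \(H_s\).
  If \(m<s\), then they are the vertices that are \(m\)-exposed in \(H_t\).
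\end{claim}
\begin{proof}
  By Observation~\ref{obs:sep}, the set \(D(s)\cap V(H_t)\) is empty in the first case and equals \(D(m)\cap V(H_t)\) in the second.
  The claim follows, since \(H_t\) is connected and every path in \(H\) from \(H_s\) to \(t\) passes through \(m\).
\end{proof}

\begin{claim}\label{clm:C1}
  Let \(L\) be a merge of \(L^s\) and \(L^t\) along \(\pi\) in which \(H_t\) is placed late.
  Suppose that \(s<_\pi t\), and that \(m<_\pi s\) only if \(m<s\).
  Suppose also that \(L^s\) satisfies \textup{(C1)} if \(m\not\le s\), and that \(L^t\) satisfies \textup{(C1)} if \(m<s\).
  Then \(L\) satisfies \textup{(C1)}.
\end{claim}
\begin{proof}
  We use Claim~\ref{clm:exposed}.
  If \(m\not\le s\), then \(s\) is first in \(\pi\).
  So all of \(H_t\) follows \(s\), and so do the vertices that are \(s\)-exposed in \(H_s\).
  If \(m<s\), then \(\pi=(m,s,t)\).
  The vertices that are \(m\)-exposed in \(H_t\) follow \(m\) in \(L^t\), and since \(H_t\) is placed late, they follow \(s\) in \(L\).
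\end{proof}

When \(t\not\le s\), define a linear extension of \(B\) by
\[
  \pi_{st}=
  \begin{cases}
    (m,s,t)&\text{if \(m<s\),}\\
    (s,t,m)&\text{if \(t<m\),}\\
    (s,m,t)&\text{otherwise.}
  \end{cases}
\]
It agrees with \(A^s_{sm}\) and with \(A^t_{mt}\).

\begin{claim}\label{clm:balanced}
  Suppose that \(t\not\le s\).
  Let \(L^s=A^s_{sm}\) and \(L^t=A^t_{mt}\), and let \(L\) be their \(H_s\)-first merge along \(\pi_{st}\).
  Then \(L\) is balanced, and it reverses every anchored pair from \(H_t\) to \(H_s\) that is not postponed.
  If \(m\) is incomparable to both \(s\) and \(t\), then the same holds with \(L^t=R^t\), provided that \(m\) precedes \(t\) in \(R^t\).
\end{claim}
\begin{proof}
  In both versions, \(L^s\) is balanced if \(m\not\le s\), the order \(L^t\) satisfies (C1) if \(t\not\le m\), and \(L^t\) satisfies (C2) if \(s<m\) and \(t\not\le m\).
  Since \(m<s\) implies \(t\not\le m\), Claim~\ref{clm:C1} gives (C1) for \(L\).

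  For (C2), let \(y\ge s\) and \(y\not\ge t\).
  Suppose first that \(y\in V(H_s)\) and that \(y\) follows \(t\).
  As \(H_s\) is placed early, we have \(t<_{\pi_{st}}m\le_{L^s}y\).
  Then \(t<m\), so \(y\not\ge m\) and \(m\not\le s\).
  This contradicts (C2) for \(L^s\).
  If instead \(y\notin V(H_s)\), then \(s<m<y\) by Observation~\ref{obs:sep}.
  Hence \(t\not\le m\), and \(y\) precedes \(t\) by (C2) for \(L^t\).

  Let \((x,y)\) be an anchored pair from \(H_t\) to \(H_s\) that is not postponed, and suppose that \(x<_L y\).
  Since \(s\) precedes \(t\), Observation~\ref{obs:merge}(2) gives
  \[
    x<_{L^t}m<_{L^s}y.
  \]
  If \(y\not\ge m\), then \(y\ge s\) and so \(m\not\le s\), which contradicts (C2) for \(L^s\).
  If \(y>m\), then \(x\) is \(m\)-exposed in \(H_t\), because the pair is not postponed.
  So \(t\not\le m\), and we contradict (C1) for \(L^t\).
\end{proof}

We now define the main orders.
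By symmetry we assume \(t\not\le s\).
In each case \(A_{st}\) will come from Claim~\ref{clm:balanced}, which handles the anchored pairs from \(H_t\) to \(H_s\).
When \((H_s,H_t)\) is good, we also handle the anchored pairs from \(H_s\) to \(H_t\).

\medskip
\noindent\textit{Case 1: \(s\) and \(t\) are incomparable.}
Obtain \(A_{st}\) from \(A^s_{sm}\) and \(A^t_{mt}\), and \(A_{ts}\) from \(A^t_{tm}\) and \(A^s_{ms}\), by Claim~\ref{clm:balanced}.
These orders reverse all non-postponed anchored pairs, in both directions.
Let \(R\) be a late merge of \(R^s\) and \(R^t\) along the standard extension \(\pi\) of the order prescribed for \(R\).
By symmetry, assume \(s<_\pi t\).
Claim~\ref{clm:C1} gives (C1).

For (C3), let \(x\) be both \(s\)-exposed and \(t\)-exposed.
We apply Claim~\ref{clm:exposed} to both terminals.
Suppose that \(m\) is below neither terminal, so that \(\pi=(s,t,m)\).
If \(x\in V(H_t)\), then \(x\) is \(t\)-exposed in \(H_t\) and follows \(t\) in \(R^t\).
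If \(x\in V(H_s)\), then \(x\) is \(s\)-exposed in \(H_s\) and follows \(s\) in \(R^s\), so it follows \(t\) in the late merge.
Now suppose that \(m\) is below a terminal \(p\), and let \(q\) be the other terminal.
Then \(x\) is \(m\)-exposed in \(H_q\), and in particular \(x\notin V(H_p)\).
Since \(x\) is \(q\)-exposed, it follows that \(m\not\le q\) and that \(x\) is \(q\)-exposed in \(H_q\).
By (C3), \(x\) follows both terminals of \(H_q\) in \(R^q\), so it lies in the last gap of \(R\).

\medskip
\noindent\textit{Case 2: \(s<t\) and \(m<t\).}
Obtain \(A_{st}\) from \(A^s_{sm}\) and \(A^t_{mt}\) by Claim~\ref{clm:balanced}.
Let \(R\) be a late merge of \(R^s\) and \(R^t\) along the standard extension of \((s,t)\).
It is raised by Claim~\ref{clm:C1}, as (C3) is vacuous.
Let \(A_{ts}\) be any merge of \(A^s_{ms}\) and \(A^t_{tm}\), along the order that agrees with \(A^s_{ms}\) on \(\{s,m\}\) and has \(t\) last.

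If \((H_s,H_t)\) is good, then \(s<m\).
For an anchored pair \((x,y)\) from \(H_s\) to \(H_t\) we then have \(y>m\), and every \(m\)-component of \(H_s\) is inner.
So all these pairs are postponed.

\medskip
\noindent\textit{Case 3: \(s<t\) and \(m\not\le t\).}
Here \(m\not\le s\), and \(A^t_{tm}\) is balanced.
Let \(R\) be the late merge of \(R^s\) and \(A^t_{tm}\) along \((s,t,m)\), with \(H_t\) first within gaps.
It is raised by Claim~\ref{clm:C1}.
Moreover, (C1) for the two merged orders gives
\begin{equation}\label{eq:R}
  \text{every vertex that is \(s\)-exposed in \(H_s\) or \(t\)-exposed in \(H_t\) follows \(t\) in \(R\).}
\end{equation}
The other two orders are defined as follows.
\begin{itemize}
  \item If \(s<m\), obtain \(A_{st}\) from \(A^s_{sm}\) and \(A^t_{mt}\) by Claim~\ref{clm:balanced}.
  Let \(A_{ts}\) be any merge of \(A^s_{ms}\) and \(R^t\) along \((s,t,m)\).
  \item Otherwise \(m\) is incomparable to both \(s\) and \(t\).
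  Obtain \(A_{st}\) from \(A^s_{sm}\) and \(R^t\) by the second version of Claim~\ref{clm:balanced}.
  Let \(A_{ts}\) be the \(H_t\)-first merge of \(A^s_{ms}\) and \(A^t_{mt}\) along \((m,s,t)\).
\end{itemize}

Let \((x,y)\) be an anchored pair from \(H_s\) to \(H_t\) that is not postponed.
Suppose first that \(y\ge t\).
Then \(y>s\), and \(y\) is \(s\)-exposed by Claim~\ref{clm:exposed}.
As the pair is not postponed, \(x\) is \(s\)-exposed too, and hence it is \(s\)-exposed in \(H_s\).
By~\eqref{eq:R}, \(x\) follows \(t\) in \(R\).
If \(y\not\ge m\), then \(y\) precedes \(m\) by (C2) for \(A^t_{tm}\).
If \(y>m\), then \(x\) is also \(m\)-exposed in \(H_s\), so it lies in the last gap by (C3) for \(R^s\).
Either way \(R\) reverses \((x,y)\), since \(H_t\) goes first within gaps.

Suppose now that \(y\not\ge t\).
Then \(y>m\), so \(x\) is \(m\)-exposed in \(H_s\).
In particular \(s\not\le m\), and the second definition of \(A_{ts}\) applies.
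The vertex \(x\) follows \(m\) in \(A^s_{ms}\) by (C1), and \(y\) precedes \(t\) in \(A^t_{mt}\) by (C2).
Since \(m\) precedes \(s\), Observation~\ref{obs:merge}(2) shows that \(A_{ts}\) reverses \((x,y)\).

\medskip
In all three cases, each main order of each part has been used exactly once, and (F1) and (F2) hold.
The next claim finishes the proof of Lemma~\ref{lem:compose}.

\begin{claim}
  The four orders satisfy \textup{(F3)}, and \(m\) is sortable.
\end{claim}
\begin{proof}
  Let \(u\) be a terminal of \(H\), let \(w\) be the other terminal, and let \(C\) be an inner \(u\)-component.
  Suppose that \(m\in V(C)\).
  Then \(m\not\le u\) and \(m\) is not \(u\)-exposed, so \(w<u\) by Claim~\ref{clm:exposed}.
  Thus we are in Case~3, with \(u=t\).
  Every vertex of \(C\) is joined to \(m\) within its own part by a path avoiding \(D(t)\), which contains \(D(s)\).
  So it is \(s\)-exposed in \(H_s\) or \(t\)-exposed in \(H_t\), and it follows \(t\) in \(R\) by~\eqref{eq:R}.
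  This proves (F3) for \(C\), and it also proves (S3) for \(m\).

  Suppose that \(m\notin V(C)\) and that \(C\) contains a vertex \(y>u\).
  Then \(C\) lies in one part.
  If this part were \(H_w\), then a covering chain from \(y\) down to \(u\) would join \(y\) to \(m\) or \(w\) in \(H_w-D(u)\), which is impossible.
  So \(C\) is an active \(u\)-component of \(H_u\), and (F3) for \(C\) is inherited from the frame of \(H_u\).

  Condition (S1) for \(m\) follows from Lemma~\ref{lem:terminal} applied to the two parts, in both of which \(m\) is a terminal.
  Condition (S2) holds because \(R\) is a merge along a standard extension, and every \(A_{uw}\) with \(w\not\le u\) is a merge along \(\pi_{uw}\).
\end{proof}

\subsection{The induction}

The cover graph of \(P^d\) is also a subgraph of \(G\), so everything above applies to \(P^d\) as well.

\begin{lemma}\label{lem:induction}
  For every network \(H\) there are a frame \(\mathcal F\) of \(H\) for \(P\) and a frame \(\mathcal F'\) of \(H\) for \(P^d\), with any prescribed boundary conditions, such that the following holds.
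  Whenever \(x,y\in V(H)\) and \(x\not\le y\), the frame \(\mathcal F\) reverses \((x,y)\) or the frame \(\mathcal F'\) reverses \((y,x)\).
\end{lemma}
\begin{proof}
  We use induction on the number of edges.
  If \(H\) is a single edge, then (F2) and the boundary conditions determine all the orders, and they have the required properties.

  Let \(H\) be a composition.
  We can name its parts so that \((H_1,H_2)\) is good for both \(P\) and \(P^d\).
  Indeed, any naming works unless the composition is in series with comparable terminals, say \(s<t\).
  In that case \((H_t,H_s)\) works if \(m<t\), and \((H_s,H_t)\) works otherwise.

  Apply Lemma~\ref{lem:compose} to \(P\) and to \(P^d\), using frames of the parts given by induction, and let \(\mathcal F\) and \(\mathcal F'\) be the resulting frames.
  Pairs contained in one part are handled by (a).
  A pair \((x,y)\) from \(H_1\) to \(H_2\) is either anchored, or else \((y,x)\) is a loose pair from \(H_2\) to \(H_1\) in \(P^d\).
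  A pair \((x,y)\) from \(H_2\) to \(H_1\) is either loose, or else \((y,x)\) is an anchored pair from \(H_1\) to \(H_2\) in \(P^d\).
  So (b) and (c) handle all remaining pairs.
\end{proof}

Now take any poset whose cover graph has treewidth at most \(2\).
By Theorem~\ref{thm:sp}, its cover graph is contained in a series-parallel graph \(G\).
Add the missing vertices of \(G\) to the poset as isolated elements, which does not decrease the dimension.
Lemma~\ref{lem:induction} with \(H=G\) and Observation~\ref{obs:dual} show that the dimension is at most \(8\).

\section{The lower bound}

\subsection{The construction}

We build a series-parallel graph with oriented edges.
Its vertices carry labels, and many vertices share a label.
If \(N\) is an oriented two-terminal graph with non-adjacent terminals, let \(N^*\) be the parallel composition of \(3^{7|V(N)|}+1\) copies of \(N\).

For \(0\le i\le 7\), let \(Z_i\) have terminals \(a_i,c_i\), further vertices \(p_i,x_i,u_i,z_i,q_i\), and the arcs
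\[
  u_i\to a_i,\quad u_i\to z_i,\quad p_i\to u_i,\quad p_i\to c_i,\quad
  x_i\to z_i,\quad x_i\to c_i,\quad z_i\to q_i,\quad c_i\to q_i.
\]
This graph is series-parallel.
To build it, compose the paths \(z_ix_ic_i\) and \(z_iq_ic_i\) in parallel, add the edge \(u_iz_i\) in series, add the path \(u_ip_ic_i\) in parallel, and add the edge \(a_iu_i\) in series.

Let \(N_8\) be the single arc \(a_8\to b_8\).
For \(i=7,6,\dots,0\), define three series-parallel graphs.
\begin{itemize}
  \item \(K_i\) has terminals \(a_i,b_{i+1}\).
  Compose \(Z_i^*\) in series with the arc \(c_i\to a_{i+1}\), add the arc \(a_i\to a_{i+1}\) in parallel, and compose the result in series with \(N_{i+1}\).
  \item \(M_i\) has terminals \(a_i,b_i\).
  It is the series composition of \(K_i^*\) and the arc \(b_i\to b_{i+1}\).
  \item \(N_i\) has terminals \(a_i,b_i\).
  It is the parallel composition of \(M_i^*\) and the arc \(a_i\to b_i\).
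\end{itemize}
Every arc goes forward in the following list of labels:
\begin{equation}\label{eq:list}
  p_0,x_0,u_0,z_0,c_0,q_0,\ \dots,\ p_7,x_7,u_7,z_7,c_7,q_7,\quad a_0,\dots,a_8,\quad b_0,\dots,b_8.
\end{equation}
So reachability in \(N_0\) defines a poset \(P\).
Its cover graph is a subgraph of the underlying graph of \(N_0\), and therefore has treewidth at most \(2\).
For any vertices with the indicated labels, we have
\begin{equation}\label{eq:non}
  a_i\not\le z_i,\quad c_i\not\le z_i,\quad a_i\not\le q_i,\quad b_{i+1}\not\le a_8,\quad
  u_i\not\le c_i,\quad x_i\not\le a_i,\quad x_i\not\le b_i.
\end{equation}
The first four statements follow from~\eqref{eq:list}.
For the others, note that a directed path leaving \(u_i\) can reach only the labels \(z_i\), \(q_i\), and \(a_j,b_j\) with \(j\ge i\), while one leaving \(x_i\) can reach only \(z_i\), \(c_i\), \(q_i\), and \(a_j,b_j\) with \(j>i\).

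\subsection{Seven linear extensions do not suffice}

Suppose, for a contradiction, that \(L_1,\dots,L_7\) is a realizer of \(P\).
Repetitions are allowed, and we count these orders by their indices.

\begin{claim}\label{clm:typical}
  Consider any occurrence in \(N_0\) of a graph \(N^*\), where \(N\) is one of \(Z_i\), \(K_i\), \(M_i\).
  One of its copies of \(N\) has the following property.
  Let \(x<y\) be non-terminal vertices of this copy such that no terminal \(v\) of the copy satisfies \(x\le v\le y\).
  Then in at least two of the seven orders, neither terminal lies between \(x\) and \(y\).
\end{claim}
\begin{proof}
  In each order, the two terminals determine three gaps.
  By the pigeonhole principle, there are two copies of \(N\) whose corresponding non-terminal vertices lie in the same gap in each of the seven orders.
  We show that either of them works.
  Let \(x,y\) be as in the statement, and let \(x',y'\) be the corresponding vertices of the other copy.

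  A directed path from \(x\) to \(y'\) would pass through a terminal \(v\).
  Exchanging the two copies is an automorphism of \(P\), so we would have \(x\le v\le y\).
  Hence \(x\not\le y'\), and likewise \(x'\not\le y\).
  So there are indices \(j\) and \(k\) with
  \[
    x'<_{L_j}y'<_{L_j}x<_{L_j}y
    \qquad\text{and}\qquad
    x<_{L_k}y<_{L_k}x'<_{L_k}y'.
  \]
  Clearly \(j\ne k\).
  In both orders \(x\) shares a gap with \(x'\), and \(y\) shares a gap with \(y'\), so all four vertices lie in one gap.
\end{proof}

Call such a copy \emph{typical}.
Starting from \(N_0\), make the following choices for \(i=0,\dots,7\).
In the current copy of \(N_i\), choose a typical copy of \(M_i\).
In it, choose a typical copy of \(K_i\).
In that copy of \(K_i\), choose a typical copy of \(Z_i\), and continue with its copy of \(N_{i+1}\).
From now on, each label denotes the single vertex selected in this way.
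Then
\[
  b_0<b_1<\dots<b_8,\qquad
  a_i<a_{i+1}<b_{i+1},\qquad
  x_i<c_i<a_{i+1}\le a_8 .
\]
In each application of Claim~\ref{clm:typical} below, the hypothesis on the terminals holds by~\eqref{eq:non}.

\begin{claim}\label{clm:three}
  For \(0\le i\le 7\), the vertex \(x_i\) follows \(a_i\) in at most three of the seven orders.
\end{claim}
\begin{proof}
  Apply Claim~\ref{clm:typical} in \(Z_i\) to \(p_i<z_i\).
  Since \(p_i\) is below both \(a_i\) and \(c_i\), we get two orders in which \(z_i\) precedes both \(a_i\) and \(c_i\).
  Next apply it to \(u_i<q_i\).
  Since \(u_i<a_i\) and \(c_i<q_i\), we get two orders in which \(c_i,u_i,z_i,q_i,a_i\) appear in this sequence.
  The position of \(z_i\) relative to \(c_i\) shows that these are four different orders.
  In all of them \(z_i\) precedes \(a_i\), and so does \(x_i\), because \(x_i<z_i\).
\end{proof}

\begin{claim}\label{clm:interval}
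  For \(0\le i\le 7\), in one of the seven orders \(a_8\) follows \(b_i\) and precedes \(b_{i+1}\).
\end{claim}
\begin{proof}
  Apply Claim~\ref{clm:typical} in \(M_i\) to \(x_i<b_{i+1}\).
  Both terminals are below \(b_{i+1}\), so we get two orders in which \(x_i\) follows both \(a_i\) and \(b_i\).
  Next apply it in \(K_i\) to \(x_i<a_8\).
  Since \(a_i<a_8\) and \(x_i<b_{i+1}\), we get two orders in which \(x_i\) follows \(a_i\) and \(a_8\) precedes \(b_{i+1}\).
  By Claim~\ref{clm:three}, these two pairs of orders have a common member \(L\), and
  \[
    b_i<_L x_i<_L a_8<_L b_{i+1}.\qedhere
  \]
\end{proof}

As \(b_0<b_1<\dots<b_8\), one linear extension can satisfy Claim~\ref{clm:interval} for at most one value of \(i\).
There are eight values of \(i\) and only seven orders, a contradiction.
So \(P\) has dimension at least \(8\), and by the upper bound its dimension is exactly \(8\).
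This proves Theorem~\ref{thm:main}.

\begin{thebibliography}{99}

\bibitem{biro-keller-young}
C.~Bir\'{o}, M.~T. Keller, and S.~J. Young.
\newblock Posets with cover graph of pathwidth two have bounded dimension.
\newblock {\em Order}, 33(2):195--212, 2016.

\bibitem{brandstaedt-le-spinrad}
A.~Brandst\"{a}dt, V.~B. Le, and J.~P. Spinrad.
\newblock {\em Graph classes: a survey}.
\newblock SIAM, Philadelphia, 1999.

\bibitem{felsner-trotter-wiechert}
S.~Felsner, W.~T. Trotter, and V.~Wiechert.
\newblock The dimension of posets with planar cover graphs.
\newblock {\em Graphs Combin.}, 31(4):927--939, 2015.

\bibitem{joret-et-al}
G.~Joret, P.~Micek, W.~T. Trotter, R.~Wang, and V.~Wiechert.
\newblock On the dimension of posets with cover graphs of treewidth 2.
\newblock {\em Order}, 34(2):185--234, 2017.

\bibitem{kelly}
D.~Kelly.
\newblock On the dimension of partially ordered sets.
\newblock {\em Discrete Math.}, 35:135--156, 1981.

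\bibitem{seweryn}
M.~T. Seweryn.
\newblock Improved bound for the dimension of posets of treewidth two.
\newblock arXiv:1902.01189, 2019.

\bibitem{trotter-moore}
W.~T. Trotter and J.~I. Moore.
\newblock The dimension of planar posets.
\newblock {\em J. Combin. Theory Ser. B}, 22(1):54--67, 1977.

\bibitem{trotter-walczak-wang}
W.~T. Trotter, B.~Walczak, and R.~Wang.
\newblock Dimension and cut vertices: an application of Ramsey theory.
\newblock arXiv:1505.08162, 2015.

\bibitem{wiechert}
V.~Wiechert.
\newblock {\em Cover Graphs and Order Dimension}.
\newblock PhD thesis, Technical University of Berlin, 2017.

\end{thebibliography}
\end{document}
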